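\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Str}{\mathbb{S}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\wh}{\twoheadrightarrow_{\mathit{wh}}}
\newcommand{\problem}[2]{\begin{quote}\textsc{Input:} #1\\
  \textsc{Question:} #2\end{quote}}

\title{The Exact Complexity of Stream Equality in Full Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

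\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether two equationally specified
bitstreams are equal in all full models, that is, in all models containing
every stream. Endrullis, Hendriks and Bakhshi proved that every analytical set
reduces to this problem. We show that it is complete for the class $\Pi^2_1$
of third-order arithmetic. This holds already for one fixed, satisfiable
specification that defines a single unary function by exhaustive,
non-overlapping pattern matching, with at most two recursive calls per
equation. One call per equation does not suffice.

The sets of solutions of such specifications are exactly the $\Sigma^2_1$ sets
of streams. From this we obtain the exact complexity of existence, uniqueness
and equality of solutions. We also classify unique solvability over arbitrary
models, and show that equality of Berarducci trees is $\Pi^0_3$-complete.
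\end{abstract}

\section{Introduction}

Functions on infinite lists are usually given by recursive equations, as in
\[
  \sy{f}(0:x) = 0:\sy{f}(x), \qquad \sy{f}(1:x) = \sy{f}(x).
\]
Such equations need not determine a function: these two say nothing about the
value of $\sy{f}$ at the stream of ones. They may also be unsatisfiable, like
$\sy{h}(x)=\sy{inv}(\sy{h}(x))$, where $\sy{inv}$ flips every bit. An equation
$s=t$ is therefore regarded as a consequence of a specification if it holds in
all of its models. When the variables are meant to range over all streams, the
appropriate models are the \emph{full} ones, in which every symbol denotes a
total function on $\{0,1\}^{\nat}$.

Endrullis, Hendriks and Bakhshi~\cite{ehb} showed that equality in all models,
full or not, is $\Pi^1_1$-complete. Their main result,
\cite[Theorem~5]{ehb}, is that equality in all full models is at least as hard
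as every set of the analytical hierarchy. This leaves two questions. How hard
is the problem exactly? And is its hardness due to the liberal format of the
specifications? The reduction in~\cite{ehb} uses overlapping equations and
constraints such as $\sy{nat}(\sy{h}_2(\tau,\gamma))=\sy{ones}$, which cannot
occur in a functional program. Moreover, its positive instances are
specifications without any full model.

\paragraph{Contribution.}
We answer both questions. Equality in all full models is $\Pi^2_1$-complete
(Theorem~\ref{thm:main}), and so it is strictly harder than truth in
second-order arithmetic. It remains $\Pi^2_1$-complete for one fixed
specification that has a full model. Apart from $\sy{zeros}=0:\sy{zeros}$, this
specification consists of equations of the shapes
\begin{equation}\label{eq:shapes}
  f(w\,x)=u\,x,\qquad f(w\,x)=u\,f(v\,x),\qquad f(w\,x)=u\,f(v\,f(v'x))
\end{equation}
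for a single symbol $f$. Here $u,v,v',w$ are finite words of bits, and every
stream matches exactly one left-hand side. Without the third shape the problem
is in $\Pi^1_1$ (Proposition~\ref{prop:flat}).

The result follows from a description of what can be specified: the sets of
solutions over full models are exactly the $\Sigma^2_1$ sets of streams
(Theorem~\ref{thm:rep}). This description classifies all five problems on full
models considered in~\cite{ehb}; see Table~\ref{tab}. It also yields a
definition of the form~\eqref{eq:shapes} and an equation that follows from it
precisely if the continuum hypothesis fails (Corollary~\ref{cor:ch}).

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
problem & all models & full models\\
\hline
equality of two terms & $\Pi^1_1$ \cite{ehb} & $\Pi^2_1$\\
existence of a solution & $\Sigma^1_1$ \cite{ehb} & $\Sigma^2_1$\\
at most one solution & $\Pi^1_1$ \cite{ehb} & $\Pi^2_1$\\
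exactly one solution & $\Diff(\Sigma^1_1)$ & $\Diff(\Sigma^2_1)$\\
equal sets of solutions & $\Pi^1_2$ \cite{ehb} & $\Inc$\\
\hline
\end{tabular}
\caption{The class for which each problem is complete. Entries without a
citation are proved here. For $\Diff$ and $\Inc$ see
Section~\ref{sec:levels}.}\label{tab}
\end{table}

Most of the work is caused by the format~\eqref{eq:shapes}. A right-hand side
uses its variable only once, so a call of an underspecified function destroys
the rest of the state of the computation. Nor can we state constraints
directly. We overcome this by forcing every model to contain an oracle that
answers a question about one stream, hands back a second stream untouched, and
does not let the answer depend on that second stream
(Lemma~\ref{lem:oracle}).

Finally, we settle a question on $\lambda$-terms posed in~\cite{ehb}: equality
of Berarducci trees is $\Pi^0_3$-complete (Theorem~\ref{thm:ber}).

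\paragraph{Outline.}
Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:specs},
\ref{sec:machines} and~\ref{sec:levels} introduce specifications, machines and
complexity classes. The results on models are proved in
Section~\ref{sec:models}, and the one on $\lambda$-terms in
Section~\ref{sec:lambda}.

\section{Related Work}\label{sec:related}

The closest work is~\cite{ehb}, whose theorems we cite by their numbers in the
arXiv version, together with its journal version~\cite{ehbr}. There the
full-model problems are described as subsuming the analytical hierarchy. We
know of no earlier completeness result for them. We take over from~\cite{ehb}
the idea that a model chooses Skolem functions while the variables of an
equation act as universal quantifiers. We also use, as is done there, the
absence of a fixed point of $\sy{inv}$ to exclude models.

Other semantics are much simpler. Ro\c{s}u~\cite{rosu} proved
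$\Pi^0_2$-completeness for a behavioral notion of stream equality, and equality
for productive specifications is $\Pi^0_1$-complete~\cite{zip}. Orthogonal and
exhaustive specifications were studied by Zantema~\cite{zantema}, who gives
examples with no model and with many. Sattler and Balestrieri~\cite{sb} showed
that unary equations without mutual recursion define all computable
polymorphic stream functions. Our Lemmas~\ref{lem:simple}
and~\ref{lem:machine} are elementary counterparts for equations that may
inspect bits.

In temporal logic, Fortin, Kuijer, Totzke and Zimmermann~\cite{fktz} proved
that satisfiability of HyperCTL$^*$ is $\Sigma^2_1$-complete. As in our proof,
the choice of a model simulates the third-order quantifier. Their logic,
however, has explicit path quantifiers and Boolean connectives.

\section{Bitstream Specifications}\label{sec:specs}

Let $\Str=\{0,1\}^{\nat}$. For a finite word $w$ and a stream (or stream term)
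$x$ we write $wx$ for $x$ prefixed by $w$. The letters $a,b,c$ denote bits
where they occur in equations, and $\bar a=1-a$. We write $[x_1,\dots,x_k]$ for
the stream $x_1(0)\cdots x_k(0)\,x_1(1)\cdots x_k(1)\cdots$, and $\pair{x}{y}$
for $[x,y]$. The following notions are those of~\cite{ehb}.

\begin{definition}
A \emph{bitstream specification} $E$ is a finite set of equations over a
signature with a sort of bits and a sort of streams, containing the bits $0,1$
and the constructor `$:$'. A \emph{model} of $E$ interprets the sorts by
$\{0,1\}$ and a non-empty subset of $\Str$, the symbols $0$, $1$ and `$:$' in
the standard way, and the other symbols by total functions, such that all
equations hold under all assignments. It is \emph{full} if its set of streams
is $\Str$. The \emph{solutions} of a ground stream term $s$ are its values in
the models of $E$. We write $\Sol(E,s)$ for the set of its values in the full
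models.
\end{definition}

When a model is fixed, we do not distinguish a symbol from its interpretation.

\begin{definition}
A \emph{unary definition} is a specification whose symbols other than $0$, $1$
and `$:$', the \emph{defined symbols}, are unary stream functions, and which
satisfies the following conditions.
\begin{enumerate}
\item Every equation has the form $h(wx)=r$, where $h$ is a defined symbol, $x$
  is a variable, and $r$ is built from $x$ by prefixing bits and applying
  defined symbols.
\item For every defined symbol $h$ and every stream $y$ there is exactly one
  equation $h(wx)=r$ such that $w$ is a prefix of $y$.
\end{enumerate}
A \emph{simple specification} consists of $\sy{zeros}=0:\sy{zeros}$ and a unary
definition with just one defined symbol $f$, which occurs at most twice in each
right-hand side.
\end{definition}

Read as a rewrite system, a simple specification is orthogonal, linear and
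exhaustive. The constant $\sy{zeros}$ only serves to provide ground terms.

A group of equations defining some symbols is \emph{guarded} if each right-hand
side is $u\,h(r)$, where $u$ is non-empty, $h$ is one of these symbols, and $r$
contains none of them. Once the symbols in the terms $r$ are interpreted, a
guarded group has exactly one solution, since $n$ unfoldings give the first $n$
bits of every value.

\begin{lemma}\label{lem:simple}
From a unary definition $U$ one can compute a simple specification $E$ and a
word $w_h$ for each defined symbol $h$ of $U$, such that putting $h(x)=f(w_hx)$
maps the full models of $E$ onto the full models of $U$.
\end{lemma}

\begin{proof}
If a right-hand side is $u\,h(r)$ and $r$ contains at least two occurrences of
defined symbols, replace it by $u\,h(h'(x))$ and add $h'(x)=r$ for a fresh $h'$.
Every full model extends uniquely to $h'$. After finitely many such steps, each
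right-hand side has at most two occurrences of defined symbols.

Let $h_1,\dots,h_k$ be the defined symbols at this point. Put
$w_{h_j}=1^{j-1}0$ for $j<k$ and $w_{h_k}=1^{k-1}$, and replace each $h_j(t)$ by
$f(w_{h_j}t)$. Every stream starts with exactly one of these words. Hence we
obtain a unary definition, and interpretations of $f$ correspond bijectively to
interpretations of $h_1,\dots,h_k$.
\end{proof}

\section{Machines as Unary Definitions}\label{sec:machines}

A \emph{machine} $M$ has finitely many states and three stacks, each holding a
stream. On input $x$ it starts in state $q_{\mathrm{in}}$ with stack contents
$x,0^\omega,0^\omega$. Each state $q$ carries one of the instructions
\begin{itemize}
\item push $b$ on stack $i$ and go to $q'$;
\item pop stack $i$ and go to $q_0$ or $q_1$, according to the popped bit;
\item write $b$ and go to $q'$.
\end{itemize}
Let $M(x)$ be the finite or infinite word that is written. Two stacks simulate
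a tape. So every Turing machine with an input stream and a write-only output
can be put into this form effectively, with halting replaced by a silent loop.

\begin{lemma}\label{lem:machine}
From $M$ one can compute a unary definition $U_M$ with a symbol $\sy{m}$ such
that:
\begin{enumerate}
\item in every model whose set of streams is closed under tails, $M(x)$ is a
  prefix of $\sy{m}(x)$ for all streams $x$ of the model;
\item there is a full model in which $\sy{m}(x)=M(x)$ if $M(x)$ is infinite,
  and $\sy{m}(x)=M(x)0^\omega$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We represent the stacks by $[x_1,x_2,x_3]$. Let $v,v'$ range over $\{0,1\}^3$,
and let $v[i{:=}b]$ be $v$ with its $i$-th bit $v_i$ replaced by $b$. The
guarded equations
\begin{align*}
  \sy{init}(ax)&=a00\,\sy{init}(x), \\
  \sy{push}_{i,b}(vx)&=v[i{:=}b]\;\sy{push}_{i,v_i}(x),\\
  \sy{pop}_i(vv'x)&=v[i{:=}v'_i]\;\sy{pop}_i(v'x)
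\end{align*}
define the initial contents and the stack operations, in every model closed
under tails. Add $\sy{m}(x)=q_{\mathrm{in}}(\sy{init}(x))$, and for each state
$q$, according to its instruction,
\[
  q(x)=q'(\sy{push}_{i,b}(x)),\qquad
  q(vx)=q_{v_i}(\sy{pop}_i(vx)),\qquad\text{or}\qquad
  q(x)=b\,q'(x).
\]
Each step of $M$ is an instance of one of these equations, which gives (i). For
(ii), interpret $q(y)$ as the word written from state $q$ with stacks $y$,
followed by $0^\omega$ if that word is finite.
\end{proof}

\section{Levels of Undecidability}\label{sec:levels}

We work in ZFC and use the arithmetical and analytical hierarchies as
in~\cite{rogers}. All classes are lightface, and completeness refers to
many-one reductions. We identify sets of numbers with streams. A
\emph{predicate} is a function $G:\Str\to\{0,1\}$.

\begin{definition}
A relation between numbers and streams is $\Sigma^2_1$ if it is defined by a
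formula $\exists G\,\varphi$. Here $G$ ranges over predicates, and $\varphi$ is
a formula of second-order arithmetic with additional atoms $G(x)=1$. Formulas
$\exists G\,\forall G'\varphi$ define the class $\Sigma^2_2$. The class
$\Pi^2_n$ consists of the complements of $\Sigma^2_n$ relations, and
$\Delta^2_n=\Sigma^2_n\cap\Pi^2_n$.
\end{definition}

These classes are closed under conjunction, disjunction, and quantification
over numbers and streams; this uses the axiom of choice. The class $\Delta^2_1$
contains every analytical set. It also contains the set of true sentences of
second-order arithmetic, since $G$ can be a satisfaction predicate. By
diagonalization, no $\Pi^2_1$-complete set is $\Sigma^2_1$.

\begin{definition}
For a class $\Gamma$, let $\Diff(\Gamma)$ consist of the sets $A\setminus B$
with $A,B\in\Gamma$. Let $\Inc$ consist of the sets
$\{n\mid\forall\xi\,(P(n,\xi)\to Q(n,\xi))\}$, where $\xi$ ranges over streams
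and $P,Q$ are $\Sigma^2_1$.
\end{definition}

We need a normal form for $\Sigma^2_1$ sets. We regard a stream $bx$ as a
\emph{literal}, which is \emph{true under $G$} if $G(x)=b$. Through a
computable bijection $\nat^2\to\nat$, a stream $z$ codes a sequence of streams
$(z)_0,(z)_1,\dots$. We say that $G$ \emph{realizes} $z$ if all the literals
$(z)_i$ with $i\ge1$ are true under $G$. Finally, put
$\code{j,n,x}=1^j01^n0x$, and define the stream $\xi_G$ by
$\xi_G(n)=G(\code{0,n,0^\omega})$.

\begin{lemma}\label{lem:nf}
From a $\Sigma^2_1$ definition of $P\subseteq\Str$ one can compute a $\Pi^0_2$
definition of a set $D\subseteq\Str$ such that
\[
  P=\{\xi_G\mid G\text{ realizes no }z\in D\}.
\]
\end{lemma}

\begin{proof}
Let $P=\{\xi\mid\exists H\,\varphi(H,\xi)\}$. Replace any atom $H(\xi)=1$ by
$\exists y\,(y=\xi\wedge H(y)=1)$, pass to prenex form, and code numbers by
streams. After inserting dummy quantifiers, $\varphi$ has the form
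\[
  \forall x_1\exists y_1\cdots\forall x_k\exists y_k\;
  \psi\bigl(\xi,\vec x,\vec y,H(x_1),H(y_1),\dots,H(x_k),H(y_k)\bigr)
\]
with $\psi$ arithmetical. So $\xi\in P$ if and only if there are $H$ and Skolem
functions $F_i:\Str^i\to\Str$ such that $\psi$ holds for all $\vec x$, with
$y_i=F_i(x_1,\dots,x_i)$. Every predicate $G$ determines such data by
\[
  \xi=\xi_G,\qquad H(x)=G(\code{1,0,x}),\qquad
  F_i(x_1,\dots,x_i)(n)=G(\code{i+1,n,[x_1,\dots,x_i]}).
\]
The arguments of $G$ used here are pairwise distinct, so all choices of
$\xi,H,\vec F$ arise in this way.

A \emph{counterexample} is a tuple $(\xi,\vec x,\vec y,b_1,c_1,\dots,b_k,c_k)$
for which $\psi$ is false. Its \emph{diagram} is the sequence, in a fixed
computable order, of the literals
\[
  \xi(n)\code{0,n,0^\omega},\qquad b_i\code{1,0,x_i},\qquad
  c_i\code{1,0,y_i},\qquad y_i(n)\code{i+1,n,[x_1,\dots,x_i]}
\]
for $n\in\nat$ and $1\le i\le k$. These literals are all true under $G$ exactly
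if $\xi$, $\vec y$, $\vec b$ and $\vec c$ are the values that $G$ determines at
$\vec x$. Hence the data determined by $G$ violate $\psi$ for some $\vec x$ if
and only if the diagram of some counterexample is true under $G$.

The set of diagrams of counterexamples is $\Sigma^1_1$. By Kleene's normal
form, with functions $\nat\to\nat$ coded as streams containing infinitely many
zeros, it is effectively the projection of a $\Pi^0_2$ set along one stream
coordinate. Let $D$ be this $\Pi^0_2$ set, with the witness in $(z)_0$ and the
diagram in $(z)_1,(z)_2,\dots$.
\end{proof}

\section{Equality in Models}\label{sec:models}

\subsection{Auxiliary Definitions}

We read the number of leading ones of a stream as a counter. Our first aim is a
successor function that admits no infinite descent. Prefixing $1$ will not do,
as it fixes $1^\omega$. The following unary definition forces a discontinuity
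at this stream:
\begin{equation}\label{eq:inc}
\left.
\begin{aligned}
  \sy{tl}(ax)&=x & \sy{inv}(ax)&=\bar a\,\sy{inv}(x)\\
  \sy{zero}(x)&=0\,\sy{zero}(x) &
     \sy{col}(x)&=\sy{inv}(\sy{col}(\sy{inc}(x)))\\
  \sy{inc}(0x)&=10x & \sy{inc}(1x)&=\sy{aux}(\sy{inc}(x))\\
  \sy{aux}(0x)&=\sy{zero}(x) & \sy{aux}(1x)&=11x
\end{aligned}\quad\right\}
\end{equation}
We abbreviate $\sy{tl}(\sy{inc}(x))$ to $\sy{fin}(x)$.

\begin{lemma}\label{lem:inc}
The equations~\eqref{eq:inc} have a full model. In every full model:
\begin{enumerate}
\item $\sy{inc}(x)=1x$ for $x\ne1^\omega$, and $\sy{inc}(1^\omega)=0^\omega$;
\item $\sy{fin}(x)=x$ for $x\ne1^\omega$, and $\sy{fin}$ never takes the value
  $1^\omega$;
\item there are no streams $x_0,x_1,\dots$ with $x_n=\sy{inc}(x_{n+1})$ for
  all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on $k$ gives $\sy{inc}(1^k0x)=1^{k+1}0x$. The stream
$\sy{inc}(1^\omega)$ is a fixed point of $\sy{aux}$, so it is $0^\omega$ or
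$1^\omega$. The second value would make $\sy{col}(1^\omega)$ a fixed point of
$\sy{inv}$. This proves (i), and (ii) follows. In (iii), each $x_n$ would be in
the range of $\sy{inc}$ and so have finitely many leading ones, and this number
would decrease strictly with $n$.

For a model, interpret $\sy{inc}$ as in (i), and put
$\sy{col}(1^k0x)=(k\bmod2)^\omega$ and $\sy{col}(1^\omega)=1^\omega$.
\end{proof}

Next we construct the oracle. A predicate $g$ is \emph{shift-invariant} if
$g(ax)=g(x)$ for all $a$ and $x$. Let $O$ be the unary definition consisting
of~\eqref{eq:inc} and the following equations, for all bits $a,b,c$:
\begin{equation}\label{eq:ask}
\left.
\begin{aligned}
  \sy{ask}(cax)&=\sy{ins}_{c,a}(\sy{ask}(x)) & \sy{ins}_{c,a}(bx)&=bcax\\
  \sy{cmp}_{b,a}(1x)&=1\,\sy{cmp}_{b,a}(x) & \sy{cmp}'_{b,a}(bx)&=0aax\\
  \sy{cmp}_{b,a}(0x)&=\sy{cmp}'_{b,a}(\sy{ask}(x)) &
     \sy{cmp}'_{b,a}(\bar bx)&=10aax\\
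  \sy{test}(x)&=\sy{test}'(\sy{ask}(x)) &
     \sy{test}'(bcax)&=\sy{fin}(\sy{cmp}_{b,a}(\sy{test}(x)))
\end{aligned}\;\right\}
\end{equation}

\begin{lemma}\label{lem:oracle}
The interpretations of $\sy{ask}$ in the full models of $O$ are exactly the
functions
\[
  \pair{y}{x}\;\mapsto\;g(x)\,\pair{y}{x}
\]
where $g$ is a shift-invariant predicate.
\end{lemma}

The idea is as follows. The first line of~\eqref{eq:ask} makes $\sy{ask}$
prefix an answer to its argument. The function $\sy{test}$ takes $\pair{y}{x}$
apart on the way into an infinite recursion, and assembles $\pair{x}{x}$ on the
way out. At each level the answers for the two streams are compared, and a
disagreement increments a counter. A single disagreement recurs at all levels,
which no finite counter can accommodate.

\begin{proof}
Fix a full model, and write $\sy{ask}(z)=p(z)\,r(z)$ with a bit $p(z)$ and a
stream $r(z)$. The first line of~\eqref{eq:ask} says that
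\[
  p(caz)=p(z)\qquad\text{and}\qquad r(caz)=ca\,r(z).
\]
The second identity gives $r(z)=z$. Put $g(x)=p(\pair{x}{x})$. Then $g$ is
shift-invariant, because $\pair{ax}{ax}=aa\pair{x}{x}$. The second and third
lines now give, for all $k\in\nat$ and $t\in\Str$,
\begin{equation}\label{eq:cmp}
  \sy{cmp}_{b,a}(1^k0t)=
  \begin{cases}
    1^k0aat&\text{if }p(t)=b,\\
    1^{k+1}0aat&\text{otherwise.}
  \end{cases}
\end{equation}

Let $x,y\in\Str$ and $b=p(\pair{y}{x})$. We have to show that $b=g(x)$. Let
$z_n$ be $\pair{y}{x}$ without its first $2n$ bits. Then
$z_n=y(n)x(n)z_{n+1}$ and $p(z_n)=b$ for all $n$, and the last line
of~\eqref{eq:ask} yields
\[
  \sy{test}(z_n)=\sy{fin}\bigl(\sy{cmp}_{b,x(n)}(\sy{test}(z_{n+1}))\bigr).
\]
By Lemma~\ref{lem:inc}(ii) we can write $\sy{test}(z_n)=1^{k_n}0t_n$ with
$k_n\in\nat$. By~\eqref{eq:cmp} and the same lemma,
\[
  t_n=x(n)x(n)t_{n+1},\qquad\text{and}\qquad
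  k_n=k_{n+1}+1\ \text{ whenever }p(t_{n+1})\ne b .
\]
Thus $t_0=\pair{x}{x}$, and $p(t_n)=p(t_0)=g(x)$ for all $n$. If $b\ne g(x)$,
then $k_0>k_1>\cdots$, which is impossible.

Conversely, let $g$ be shift-invariant. Extend a full model of~\eqref{eq:inc}
by
\[
  \sy{ask}(\pair{y}{x})=g(x)\pair{y}{x},\qquad
  \sy{test}(\pair{y}{x})=0\pair{x}{x},
\]
and interpret $\sy{ins}$, $\sy{cmp}'$, $\sy{cmp}$ and $\sy{test}'$ by their
equations, with $\sy{cmp}_{b,a}(1^\omega)=1^\omega$. The equations for
$\sy{ask}$ hold by shift-invariance. The equation for $\sy{test}$ holds because
\[
  \sy{test}'(\sy{ask}(\pair{cy}{ax}))
  =\sy{fin}\bigl(\sy{cmp}_{g(x),a}(0\pair{x}{x})\bigr)
  =0aa\pair{x}{x}=\sy{test}(\pair{cy}{ax}).\qedhere
\]
\end{proof}

Shift-invariance is removed by the familiar device of listing initial segments.
Put $e(x)=1^{k_0}01^{k_1}0\cdots$, where $k_n$ is the number with binary
expansion $1x(0)\cdots x(n-1)$. The map $e$ is computable.

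\begin{lemma}\label{lem:embed}
Every predicate $G$ equals $g\circ e$ for some shift-invariant predicate $g$.
\end{lemma}

\begin{proof}
Every suffix of $e(x)$ contains the blocks $01^{k_n}0$ for all large $n$, and
so determines $x$. Put $g(z)=G(x)$ if $z$ and $e(x)$ have a common suffix, and
$g(z)=0$ if there is no such $x$.
\end{proof}

\subsection{Equality in All Full Models}

\begin{theorem}\label{thm:main}
The following problem is $\Pi^2_1$-complete:
\problem{Bitstream specification $E$, stream terms $s,t$.}
        {Does $s=t$ hold in every full model of $E$?}
Moreover, there is a simple specification $E_0$, which has a full model, such
that the problem is $\Pi^2_1$-complete for $E=E_0$ and ground terms $s,t$.
\end{theorem}

We begin with the upper bound.

\begin{lemma}\label{lem:upper}
The relation `in some full model of $E$, under some assignment, $s$ and $t$
have the values $\xi$ and $\eta$' is $\Sigma^2_1$ in $(E,s,t,\xi,\eta)$.
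\end{lemma}

\begin{proof}
Code bits by constant streams, and number the symbols other than $0$, $1$ and
`$:$'. A predicate $G$ interprets all of them: bit $n$ of the value of the
$j$-th symbol at $\vec x$ is $G(\code{j,n,[\vec x]})$. For constants we use
$0^\omega$ in place of $[\vec x]$, and for bit-valued symbols only $n=0$. Every
interpretation arises in this way.

A \emph{table} is a stream listing a value of the right sort for each subterm
of $E$, $s$ and $t$. It is \emph{correct} if the value of each non-variable
subterm is obtained from those of its arguments according to $G$. This is one
second-order condition on $G$, the table and the codes of $E,s,t$. The relation
holds if and only if, for some $G$, every correct table gives equal values to
the two sides of each equation of $E$, and some correct table gives $s,t$ the
values $\xi,\eta$.
\end{proof}

The lower bound comes from the next theorem. In its proof the model chooses a
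predicate $G$ through $\sy{ask}$. For each $z$, a loop searches for a reason
why $z$ is not an element of $D$ realized by $G$. Every unsuccessful round
applies $\sy{inc}$, so the search has to end.

\begin{theorem}\label{thm:rep}
The sets $\Sol(E,s)$ are exactly the $\Sigma^2_1$ sets of streams. From a
$\Sigma^2_1$ definition of $P\subseteq\Str$ one can compute a simple
specification $E$ and a ground term $s$ with $\Sol(E,s)=P$.
\end{theorem}

\begin{proof}
Each set $\Sol(E,s)$ is $\Sigma^2_1$ by Lemma~\ref{lem:upper}. Given $P$, take
$D$ from Lemma~\ref{lem:nf}, and write
$D=\{z\mid\forall i\,\exists k\,R(i,k,z)\}$ with $R$ decidable. Fix a
computable map $\iota$ from $\nat$ to the positive integers that takes every
value infinitely often. We use two machines.
\begin{itemize}
\item On input $\pair{1^n0z}{y}$, the machine $M$ searches, for each $i\le n$,
  for a $k$ with $R(i,k,z)$. When all these searches have succeeded, it writes
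  \[
    1b\,\pair{1^{n+1}0z}{e(x)},\qquad\text{where }bx=(z)_{\iota(n)}.
  \]
  If a search does not end, or the input is $\pair{1^\omega}{y}$, it writes
  nothing.
\item On input $\pair{1^n0^\omega}{y}$, the machine $M'$ writes
  $\pair{1^{n+1}0^\omega}{e(\code{0,n,0^\omega})}$. Its behavior on other inputs
  is irrelevant.
\end{itemize}
Let $U$ consist of $O$, disjoint copies of $U_M$ and $U_{M'}$ with main symbols
$\sy{m}$ and $\sy{m}'$, and the equations
\begin{align*}
  \sy{loop}(x)&=\sy{go}(\sy{m}(x)) &
     \sy{out}(bx)&=b\,\sy{out}(\sy{ask}(\sy{m}'(x)))\\
  \sy{go}(0x)&=\sy{zero}(x) & \sy{go}(1bx)&=\sy{next}_b(\sy{ask}(x))\\
  \sy{next}_b(\bar bx)&=\sy{zero}(x) &
     \sy{next}_b(bx)&=\sy{inc}(\sy{loop}(x)).
\end{align*}
This is a unary definition. Let $s=\sy{out}(\sy{ask}(\sy{m}'(\sy{zeros})))$,
where $\sy{zeros}$ denotes $0^\omega$. By Lemma~\ref{lem:simple} it suffices to
show that the values of $s$ in the full models of $U$ form the set $P$.

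Fix a full model of $U$. Let $g$ be the predicate given by
Lemma~\ref{lem:oracle}, and put $G=g\circ e$. Let $y_0=0^\omega$ and
$y_{n+1}=\sy{m}'(y_n)$. By Lemma~\ref{lem:machine}(i) and induction,
$y_{n+1}=\pair{1^{n+1}0^\omega}{e(\code{0,n,0^\omega})}$. Hence
$\sy{ask}(y_{n+1})=\xi_G(n)\,y_{n+1}$, and
\[
  \sy{out}(\sy{ask}(y_{n+1}))=\xi_G(n)\;\sy{out}(\sy{ask}(y_{n+2})).
\]
So the value of $s$ is $\xi_G$.

Call $(n,z)$ \emph{live} if $\forall i\le n\;\exists k\,R(i,k,z)$ and the
literal $(z)_{\iota(n)}=bx$ is true under $G$. For live $(n,z)$ and any $y$ the
equations give
\begin{equation}\label{eq:live}
  \sy{go}(\sy{m}(\pair{1^n0z}{y}))
  =\sy{inc}\bigl(\sy{loop}(\pair{1^{n+1}0z}{e(x)})\bigr).
\end{equation}
If $G$ realized some $z\in D$, then $(n,z)$ would be live for all $n$. The
equation for $\sy{loop}$ and~\eqref{eq:live} would then contradict
Lemma~\ref{lem:inc}(iii). Thus $\xi_G\in P$.

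Conversely, let $\xi\in P$. Choose $G$ with $\xi_G=\xi$ that realizes no
$z\in D$, and a shift-invariant $g$ with $g\circ e=G$. Interpret $O$ by
Lemma~\ref{lem:oracle} with this $g$, and the machines by
Lemma~\ref{lem:machine}(ii). For every $z$ there are infinitely many $n$ such
that $(n,z)$ is not live. Indeed, if $z\notin D$, this holds for all large $n$.
If $z\in D$, one of its literals is false, and $\iota$ selects that literal
infinitely often. We may therefore define
\[
  \sy{loop}(\pair{1^\omega}{y})=0^\omega,\qquad
  \sy{loop}(\pair{1^n0z}{y})=1^j0^\omega,
\]
where $j$ is least such that $(n+j,z)$ is not live. Interpret $\sy{next}_b$ and
$\sy{go}$ by their equations, and $\sy{out}$ as the solution of its guarded
equations.

It remains to check the equation for $\sy{loop}$. If $M$ writes nothing, then
$\sy{m}$ returns $0^\omega$, and both sides are $0^\omega$. If $M$ writes and
the selected literal is false, both sides are again $0^\omega$. In the
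remaining case $(n,z)$ is live, so $j\ge1$, and by~\eqref{eq:live} the
right-hand side is $\sy{inc}(1^{j-1}0^\omega)=1^j0^\omega$. We have obtained a
full model in which $s$ has the value $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in $\Pi^2_1$ by Lemma~\ref{lem:upper}. Let $W$ be the set of
codes of specifications that have a full model. It is $\Sigma^2_1$ by the same
lemma. It is also $\Sigma^2_1$-hard: for $A\in\Sigma^2_1$ and $n\in\nat$, the
specification that Theorem~\ref{thm:rep} assigns to $\{\xi\mid n\in A\}$ has a
full model if and only if $n\in A$.

Now apply Theorem~\ref{thm:rep} to $P=\{\xi\mid\xi\subseteq W\}$, obtaining
$E_0$ and $s$. As $0^\omega\in P$, there is a full model of $E_0$. By
construction, the tail function is available in $E_0$ as
$\sy{tl}(x)=f(w_{\sy{tl}}\,x)$. We have $n\notin W$ if and only if $\xi(n)=0$
for all $\xi\in P$. This is the case if and only if
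\[
  \sy{tl}^n(s)=0:\sy{tl}^{n+1}(s)
\]
holds in all full models of $E_0$.
\end{proof}

The number of recursive calls in Theorem~\ref{thm:main} is optimal.

\begin{proposition}\label{prop:flat}
For simple specifications with at most one occurrence of $f$ in each right-hand
side, equality in all full models is in $\Pi^1_1$.
\end{proposition}

\begin{proof}
The equations for $f$ have the shapes $f(wx)=ux$ and $f(wx)=u\,f(vx)$. They
define a monotone operator on the functions $\Str\to\Str$, ordered bitwise. By
the Knaster--Tarski theorem they have a solution $f_0$.

Call two streams equivalent if they have a common suffix. The classes are
countable, and each instance of an equation involves the values of $f$ on one
class only. So any solution on a union of classes extends by $f_0$ to a full
model. Evaluating $s$ and $t$ requires $f$ at finitely many streams. Hence
$s=t$ fails in some full model if and only if it fails, under some assignment,
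for a solution on finitely many classes that contain all the required
arguments. Such data are coded by one stream, and the conditions on them are
arithmetical.
\end{proof}

\begin{corollary}\label{cor:ch}
There are a simple specification with a full model and a ground term $s$ such
that, provably in ZFC, $s=\sy{zeros}$ holds in all full models if and only if
the continuum hypothesis fails.
\end{corollary}

\begin{proof}
It is classical that CH holds if and only if $\Str$ has a linear order in which
every element has countably many predecessors. This is a $\Sigma^2_1$
statement. Apply Theorem~\ref{thm:rep} to
$\{\xi\mid\xi=0^\omega\vee\mathrm{CH}\}$.
\end{proof}

\subsection{Existence, Uniqueness and Equality of Solutions}

For the four problems in the next theorem, \cite[Theorems~6--9]{ehb} give
hardness for every level of the analytical hierarchy.

\begin{theorem}\label{thm:sol}
Consider the following problems:
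\problem{Bitstream specifications $E,E'$, ground stream terms $s,s'$.}
  {Is (i)~$|\Sol(E,s)|\ge1$, \ (ii)~$|\Sol(E,s)|\le1$, \
   (iii)~$|\Sol(E,s)|=1$, \ (iv)~$\Sol(E,s)=\Sol(E',s')$?}
They are complete for (i)~$\Sigma^2_1$, (ii)~$\Pi^2_1$,
(iii)~$\Diff(\Sigma^2_1)$ and (iv)~$\Inc$. The same holds for simple
specifications.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, the relation $\xi\in\Sol(E,s)$ is $\Sigma^2_1$ in
$(E,s,\xi)$. Hence so are `there is a solution' and `there are two distinct
solutions'. This gives membership for (i)--(iii). For (iv), two sets $P,Q$ of
streams are equal if and only if $0P\cup1Q\subseteq0Q\cup1P$.

For hardness, Theorem~\ref{thm:rep} lets us prescribe the set of solutions. Let
$A,B$ be $\Sigma^2_1$ sets of numbers. The set $\{\xi\mid n\in A\}$ is $\Str$
or empty according as $n\in A$ or not, which gives (i) and (ii). The set
\begin{equation}\label{eq:diff}
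  \{0^\omega\mid n\in A\}\cup\{1^\omega\mid n\in A\cap B\}
\end{equation}
is a singleton if and only if $n\in A\setminus B$, which gives (iii). Finally,
let $P,Q$ be $\Sigma^2_1$ relations with sections $P_n,Q_n\subseteq\Str$. Then
$P_n\subseteq Q_n$ if and only if $P_n=P_n\cap Q_n$, which gives (iv).
\end{proof}

The class $\Inc$ lies between the first two levels of the third-order
hierarchy.

\begin{proposition}
We have $\Inc\subseteq\Delta^2_2$, and $\Inc$ contains every set that is
analytical relative to a $\Sigma^2_1$ set of numbers. In particular,
problem~(iv) of Theorem~\ref{thm:sol} is not analytical relative to the problem
of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
An implication between $\Sigma^2_1$ relations is $\Delta^2_2$, and this class
is closed under stream quantifiers. If $W$ is $\Sigma^2_1$ and $\psi$ is
analytical, then
\[
  \psi(n,W)\iff\forall\xi\,\bigl(\xi\subseteq W\to
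     (W\not\subseteq\xi\vee\psi(n,\xi))\bigr),
\]
and both sides of the implication are $\Sigma^2_1$. The last claim follows
because the analytical hierarchy relative to $W$ is strict.
\end{proof}

For models that need not be full, \cite[Theorem~4]{ehb} shows that unique
solvability is $\Sigma^1_1$-hard, $\Pi^1_1$-hard and in $\Delta^1_2$. The
set~\eqref{eq:diff} gives the exact level here too.

\begin{theorem}
The following problem is $\Diff(\Sigma^1_1)$-complete:
\problem{Bitstream specification $E$, ground stream term $s$.}
        {Does $s$ take exactly one value over all models of $E$?}
\end{theorem}

\begin{proof}
By \cite[Theorems~2 and~3]{ehb}, having at most one solution is $\Pi^1_1$ and
having a solution is $\Sigma^1_1$. This gives membership.

For $A,B\in\Sigma^1_1$ the set~\eqref{eq:diff} is $\Sigma^1_1$, uniformly in
$n$. Write it as $\{\xi\mid\exists\eta\;\pair{\xi}{\eta}\in D\}$ with
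$D=\{z\mid\forall i\,\exists k\,R(i,k,z)\}$ and $R$ decidable. On input $z$,
let $M$ search for witnesses $k$ for $i=0,1,\dots$ in turn, writing $1$ for
each failed attempt and $0$ for each success. Then $M(z)$ is infinite, and it
contains infinitely many zeros if and only if $z\in D$. Let $E$ consist of
$U_M$ and
\begin{gather*}
  x=\sy{hd}(x):\sy{tl}(x),\qquad \sy{zip}(ax,y)=a\,\sy{zip}(y,x),\qquad
  \sy{zeros}=0\,\sy{zeros},\qquad \sy{ones}=1\,\sy{ones},\\
  \sy{cnt}(0x)=1\,\sy{cnt}(x),\qquad \sy{cnt}(1x)=\sy{cnt}(x),\qquad
  \sy{cnt}(\sy{ones})=\sy{zeros},\\
  \sy{cnt}(\sy{m}(\sy{zip}(X,Y)))=\sy{ones},
\end{gather*}
with constants $X,Y$; the function $\sy{cnt}$ is $\sy{natstr}$ of~\cite{ehb}.
The first equation closes every model under tails. The second line forces
$\sy{cnt}(x)=1^k0^\omega$ if $x$ has exactly $k$ zeros, and
$\sy{cnt}(x)=1^\omega$ if it has infinitely many. By
Lemma~\ref{lem:machine}(i), every model satisfies $\pair{X}{Y}\in D$.
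Conversely, by Lemma~\ref{lem:machine}(ii), every element of $D$ is the value
of $\pair{X}{Y}$ in a full model. So the solutions of $X$ form the
set~\eqref{eq:diff}.
\end{proof}

\section{Equivalence of Lambda Terms}\label{sec:lambda}

Equality of Berarducci trees was placed between $\Pi^0_2$ and $\Pi^0_3$
in~\cite{ehb}, and its exact level was left open.

A \emph{zero term} is a $\lambda$-term that does not $\beta$-reduce to an
abstraction. A \emph{top normal form} is a variable, an abstraction, or an
application $PQ$ where $P$ is a zero term. The \emph{Berarducci
tree}~\cite{ber} of $M$ is $\bot$ if $M$ reduces to no top normal form.
Otherwise it is obtained by reducing $M$ to a top normal form and replacing the
immediate subterms by their trees. It is invariant under $\beta$-conversion.

We use the standardization theorem in the following form~\cite{plotkin}: if
$M\red N$, then weak head reduction $\wh$ leads from $M$ to a term with the
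same root as $N$, whose immediate subterms reduce to those of $N$. It has two
consequences.
\begin{enumerate}
\item If the weak head reduction of $M$ has infinitely many steps at the root,
  then $M$ has no top normal form. Otherwise, by confluence, this reduction
  would reach a top normal form, after which no root step is possible.
\item Let $\sy{K}=\lambda xy.x$ and $\sy{I}=\lambda x.x$. If $B\red\sy{K}$ then
  $BPQ\wh P$, and if $B\red\sy{KI}$ then $BPQ\wh Q$. To see this, take fresh
  variables for $P,Q$ and substitute afterwards.
\end{enumerate}

\begin{theorem}\label{thm:ber}
The following problem is $\Pi^0_3$-complete:
\problem{$\lambda$-terms $M,N$.}{Are the Berarducci trees of $M$ and $N$ equal?}
\end{theorem}

\begin{proof}
Being a zero term is $\Pi^0_1$. So it is a $\Sigma^0_2$ statement that a given
position of the tree carries a given label other than $\bot$. Two trees are
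equal if they satisfy the same statements of this kind, which is $\Pi^0_3$.

The set of indices of finite recursively enumerable sets is
$\Sigma^0_2$-complete. Hence every instance of a $\Pi^0_3$ problem can be put
effectively into the form `for every $n$, $R(n,m)$ holds for only finitely many
$m$', with $R$ decidable. Let $\underline n=\sy{succ}^n\,\underline0$, built
from the Church zero and successor. Take a closed term $T$ such that
$T\,\underline n\,\underline m$ reduces to $\sy{K}$ if $R(n,m)$, and to
$\sy{KI}$ otherwise~\cite{bare}. With Turing's fixed point combinator $\Theta$,
put
\[
  V=\Theta\bigl(\lambda vnm.\;T\,n\,m\,
     (\lambda z.\,v\,n\,(\sy{succ}\,m)\,z)\,(v\,n\,(\sy{succ}\,m))\bigr),
  \qquad V_{n,m}=V\,\underline n\,\underline m .
\]
By (ii), $V_{n,m}\wh\lambda z.V_{n,m+1}z$ if $R(n,m)$, and
$V_{n,m}\wh V_{n,m+1}$ otherwise. Each of these reductions contains a root
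step, namely the one that substitutes $\underline m$.

If $R(n,m)$ holds for infinitely many $m$, then the weak head reduction of
$V_{n,0}\,\sy{I}$ contains infinitely many root steps
$(\lambda z.V_{n,m+1}z)\,\sy{I}\to V_{n,m+1}\,\sy{I}$. By (i), the tree of
$V_{n,0}\,\sy{I}$ is $\bot$. Otherwise $V_{n,0}\,\sy{I}\red V_{n,m}\,\sy{I}$
for an $m$ beyond all instances of $R(n,\cdot)$. By (i), this $V_{n,m}$ has no
top normal form, and in particular it is a zero term. So the tree of
$V_{n,0}\,\sy{I}$ is the application $\bot\,\sy{I}$. This is also the tree of
$\Omega\,\sy{I}$, where $\Omega=(\lambda x.xx)(\lambda x.xx)$.

The terms
\[
  M=\Theta\bigl(\lambda lnx.\,x\,(V\,n\,\underline0\,\sy{I})\,
       (l\,(\sy{succ}\,n))\bigr)\,\underline0,\qquad
  N=\Theta\bigl(\lambda lx.\,x\,(\Omega\,\sy{I})\,l\bigr)
\]
unfold to infinite lists whose $n$-th entries are $V_{n,0}\,\sy{I}$ and
$\Omega\,\sy{I}$, respectively. Their trees are equal if and only if, for every
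$n$, $R(n,m)$ holds for only finitely many $m$.
\end{proof}

\section{Conclusions}

Over full models, bitstream specifications have exactly the expressive power of
existential third-order arithmetic, and their equational consequences form a
$\Pi^2_1$-complete set. Restricting to orthogonal, exhaustive and linear
definitions of one unary function does not lower this complexity, provided one
recursive call may be nested in another. All the problems in Table~\ref{tab}
now have matching upper and lower bounds. We have not determined the exact
complexity of the unnested case of Proposition~\ref{prop:flat}, nor that of
deciding whether a specification has exactly one full model.

\begin{thebibliography}{99}

\bibitem{bare}
H.~P. Barendregt.
\newblock {\em The Lambda Calculus, its Syntax and Semantics}.
\newblock North-Holland, 1984.

\bibitem{ber}
A.~Berarducci.
\newblock Infinite $\lambda$-calculus and non-sensible models.
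\newblock In {\em Logic and Algebra (Pontignano, 1994)}, pages 339--377.
Dekker, 1996.

\bibitem{ehb}
J.~Endrullis, D.~Hendriks, and R.~Bakhshi.
\newblock On the complexity of equivalence of specifications of infinite
objects.
\newblock In {\em Proc.\ ICFP 2012}, pages 153--164. ACM, 2012.
Extended version: arXiv:1207.0158.

\bibitem{ehbr}
J.~Endrullis, D.~Hendriks, R.~Bakhshi, and G.~Ro\c{s}u.
\newblock On the complexity of stream equality.
\newblock {\em Journal of Functional Programming}, 24:166--217, 2014.

\bibitem{fktz}
M.~Fortin, L.~B. Kuijer, P.~Totzke, and M.~Zimmermann.
\newblock HyperLTL satisfiability is highly undecidable, HyperCTL* is even
harder.
\newblock {\em Logical Methods in Computer Science}, 21(1:3), 2025.

\bibitem{zip}
C.~Grabmayer, J.~Endrullis, D.~Hendriks, J.~W. Klop, and L.~S. Moss.
\newblock Automatic sequences and zip-specifications.
\newblock In {\em Proc.\ LICS 2012}. IEEE, 2012.

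\bibitem{plotkin}
G.~D. Plotkin.
\newblock Call-by-name, call-by-value and the $\lambda$-calculus.
\newblock {\em Theoretical Computer Science}, 1:125--159, 1975.

\bibitem{rogers}
H.~Rogers, Jr.
\newblock {\em Theory of Recursive Functions and Effective Computability}.
\newblock McGraw-Hill, 1967.

\bibitem{rosu}
G.~Ro\c{s}u.
\newblock Equality of streams is a $\Pi^0_2$-complete problem.
\newblock In {\em Proc.\ ICFP 2006}, pages 184--191. ACM, 2006.

\bibitem{sb}
C.~Sattler and F.~Balestrieri.
\newblock Turing-completeness of polymorphic stream equation systems.
\newblock In {\em Proc.\ RTA 2012}, volume~15 of {\em LIPIcs}, pages 256--271,
2012.

\bibitem{zantema}
H.~Zantema.
\newblock Well-definedness of streams by transformation and termination.
\newblock {\em Logical Methods in Computer Science}, 6(3:21), 2010.

\end{thebibliography}
\end{document}
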